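\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\ttt}{\mathbf{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\FF}{\langle F\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\hess}{Hess}

\begin{document}

\title[Mavlyutov's theorem on semiample hypersurfaces]
{A short proof of Mavlyutov's theorem on semiample toric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavlyutov expressed the middle cohomology of a regular semiample hypersurface in a complete
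simplicial toric fourfold, together with its cup product, through Jacobian-type rings of the
hypersurface and of certain curves. We give a short proof of this theorem in its original
generality. The Hodge components of residues, the relations among them and their products are
all computed by a single derivation of the algebra of smooth logarithmic forms. The rest of the
middle cohomology is governed by one tridiagonal matrix for each curve.
\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface $X$ in a complete simplicial toric variety is called semiample if its class is
big and base point free, and regular if it is transversal to the torus orbits. The main examples
are the Calabi--Yau hypersurfaces of toric mirror symmetry. For $\dim X=3$, Mavlyutov
\cite[Theorems 5.2 and 5.9]{m1} determined $H^3(X)$ and its cup product. One summand consists of
residues and is described by the ring $R_1(f)$ of Batyrev and Cox \cite{bc}. The other comes from
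the curves onto which the linear system of $X$ contracts divisors.

The original proof represents residues by \v{C}ech cocycles and multiplies them, following
Carlson and Griffiths \cite{cg}. It combines this calculation with the Gysin spectral sequence of
a toroidal pair, the Lefschetz theorem of \cite{dk}, Batyrev's description of the mixed Hodge
structure of an affine hypersurface \cite{b}, and an extension of Cox's theory of toric residues
\cite{c}. The generalizations in \cite{m2} and \cite{m3} build on this proof, and the more recent
treatment of toric residue forms in \cite{vi} also uses \v{C}ech cocycles. For smooth
Calabi--Yau threefolds, Doran and Morgan \cite{dm} obtained the curve summands and their
intersection form by topological means.

We prove the full theorem without these tools, using only toric vanishing and general Hodge
theory. There are three steps. First, an ample divisor on a projective resolution can be moved
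into the boundary, so classes with compact support in the torus are primitive. The
Hodge--Riemann relations then split the middle cohomology before any residue is computed.
Second, we use a derivation $\xi$ and a logarithmic volume form $\mu$ on $X$ such that a pole of
order $a+1$ contributes the form $\xi^a\mu/a!$. The operator $\xi$ is also the connecting map of
the conormal sequence, which gives the ring $R_1(f)$, and the cup product formula is its Leibniz
rule. Third, a single linear equivalence gives the self-intersections on the remaining summand
and shows that the Gysin maps are jointly injective.

Several ingredients are classical. The reduction of poles goes back to Leray \cite{l} and
Griffiths \cite{gr}. Our version glues local vector fields like those of \cite{cg} by the
Bochner--Martinelli partition of unity. Lemma \ref{l:kos} is a logarithmic form of the usual
Koszul argument for Griffiths' theorem (see \cite{g}), and the identification of $R_1(f)$ with the
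pure part of the cohomology of the affine hypersurface is due to \cite{b} and \cite{bc}. Only the
route to the theorem is claimed as new.

The paper is arranged as follows.

Section 1 fixes notation, lists the results we quote, and splits the middle cohomology.

Section 2 constructs $\xi$ and relates it to residues and to the conormal sequence.

Section 3 describes the residue summand and its cup product in every dimension. This includes
\cite[Theorem 4.4]{m1}. Our normalization is compared with that of \cite{m1} in
Remark~\ref{r:norm}.

Section 4 treats the second summand for threefolds and ends with the main result,
Theorem~\ref{t:main}.

For toric varieties we refer to \cite{f} and \cite{cls}.

\section{A splitting of the middle cohomology}

We begin by translating the rings of \cite{m1} into Laurent polynomials, which do not change when
the fan is refined. We then split the middle cohomology. Coefficients are complex throughout.

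Let $\pp$ be the toric variety of a complete simplicial fan $\Sigma$, of dimension $d\ge2$, with
torus $\ttt$ and character lattice $M=\mathbb{Z}^d$. Put $r=d-1$. The rays
$\rho_1,\dots,\rho_n$ have primitive generators $e_i$ and give divisors $D_i$. We write
$D=\sum D_i$, $\beta_0=[D]$, and $S=\CC[x_1,\dots,x_n]$ for the homogeneous coordinate ring. Let
$\LL=\OO(\sum\nu_iD_i)$ be a \emph{semiample} line bundle of class $\beta$. This means that $\LL$
is globally generated and that its polytope
$\Delta=\{m:\langle m,e_i\rangle\ge-\nu_i\text{ for all }i\}$ has dimension $d$. Let $X\subset\pp$ be defined by
$f\in S_\beta$. We assume that $X$ is \emph{regular}: its scheme-theoretic intersection with each
orbit is empty or smooth of codimension one. As in \cite{bc}, put
$$J_0(f)=\langle x_i\,\partial f/\partial x_i:1\le i\le n\rangle,\qquad
R_1(f)=S/(J_0(f):x_1\cdots x_n).$$

The rule $\prod x_i^{k\nu_i+\langle m,e_i\rangle}\leftrightarrow t^m$ identifies
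$S_{k\beta}=H^0(\pp,\LL^k)$ with the Laurent polynomials supported in $k\Delta$. The map
$A\mapsto\tilde A=x_1\cdots x_nA$ identifies $S_{k\beta-\beta_0}$ with the subspace
$I_k=H^0(\pp,\LL^k(-D))$ of those supported in the interior. Write
$$f=\sum c_mt^m,\qquad \theta_j=t_j\,\partial/\partial t_j,\qquad F_0=f,\qquad
F_j=\theta_jf\quad(1\le j\le d),$$
and put $\FF V=\sum_{j=0}^dF_jV$ for a space $V$ of sections. The functions
$\nu_i+\langle m,e_i\rangle$ span all affine functions of $m$. So the $F_j$ and the
$x_i\,\partial f/\partial x_i$ have the same span, which consists of the polynomials
$\sum\lambda(m)c_mt^m$ with $\lambda$ affine. Hence
\begin{equation}\label{e:r1}
R_1(f)_{(a+1)\beta-\beta_0}\cong I_{a+1}/(I_{a+1}\cap\FF S_{a\beta}).
\end{equation}

Regularity says that for each face $\Gamma$ of $\Delta$ the polynomial
$f_\Gamma=\sum_{m\in\Gamma}c_mt^m$ and its differential have no common zero in $\ttt$. In
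particular $c_m\ne0$ at the vertices. An affine function vanishing at all vertices is zero, so
\begin{equation}\label{e:vert}
I_1\cap\operatorname{span}(F_0,\dots,F_d)=0.
\end{equation}
Near a point of an orbit, $\pp$ is the product of that orbit and an affine simplicial toric
variety. By the implicit function theorem, $X$ is locally the product of the same toric variety
and a ball. Thus $X$ and the $X_i=X\cap D_i$ are V-manifolds. Let $\varphi_i:X_i\to X$ be the
inclusions and $\varphi_{i!}$ the Gysin maps.

The residue $\res:H^d(\pp\setminus X)\to H^{d+1}(\pp,\pp\setminus X)\cong H^r(X)$ is defined by
the Thom class of the Cartier divisor $X$. We scale it as in \cite{l}: for smooth $\pp$, a closed
form which is locally $\frac{df}{f}\wedge\psi+\chi$, with $\psi$ and $\chi$ smooth, has residue
$[\psi|_X]$. For $A\in S_{(a+1)\beta-\beta_0}$, the rational form used in \cite{m1} is
$$\omega_A=\frac{\tilde A\,\Omega_0}{f^{a+1}},\qquad
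\Omega_0=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.$$

Besides Serre duality and basic toric geometry, we quote the following facts.
\begin{itemize}
\item[(A)] Let $\mathcal{F}$ be a globally generated line bundle with polytope $\Gamma$ on a
complete toric variety. Then $H^q(\mathcal{F})=0$ for $q>0$, and $H^q(\mathcal{F}^{-1})=0$ for
$q\ne\dim\Gamma$. For $q=\dim\Gamma$, the dimension of $H^q(\mathcal{F}^{-1})$ is the number
$l^*(\Gamma)$ of lattice points in the relative interior of $\Gamma$
\cite[Theorems 9.2.3 and 9.2.7]{cls}.
\item[(B)] Let $\bigcup E_i=E$ be a simple normal crossing divisor on a smooth projective variety
$V$. The kernel of $H^k(V)\to H^k(V\setminus E)$ is the sum of the Gysin images of the
$H^{k-2}(E_i)$. Its $(p,q)$ part is the kernel of
$H^q(\Omega^p_V)\to H^q(\Omega_V^p(\log E))$ \cite[2.3.5, 3.2.13, 8.2.8]{de}.
\item[(C)] On a smooth projective variety, the cup product is nondegenerate on every Hodge
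substructure of the primitive middle cohomology. This follows from the Hodge--Riemann relations
\cite[\S6.3]{vo}.
\item[(D)] A complete algebraic V-manifold satisfies Poincar\'e duality and has a Hodge
decomposition, in which $H^{0,1}=H^1(\OO)$ \cite[\S2.5]{ps}.
\end{itemize}

Choose a refinement of $\Sigma$ whose toric variety is smooth and projective. The pull-back $X'$
of $X$ is defined by the same Laurent polynomial, so it is regular. Hence it is smooth and its
boundary has simple normal crossings. The map $p:X'\to X$ is an isomorphism over $Z=X\cap\ttt$.
Let $H_!=H_!(X)$ be the image of $H^r_c(Z)\to H^r(X)$.

\begin{pr}\label{p:split}
The map $p^*$ is injective, and it identifies the Hodge structures $H_!(X)$ and $H_!(X')$ together
with their pairings. Moreover,
$$H^r(X)=H_!\oplus H_!^\perp,\qquad
H_!^\perp=\ker\bigl(H^r(X)\to H^r(Z)\bigr)=\sum_i\varphi_{i!}H^{r-2}(X_i).$$
\end{pr}

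\begin{proof}
Since $p$ has degree one, $p^*$ preserves the pairing and $p_!p^*=\mathrm{id}$. This gives the
first assertion. A torus-invariant ample divisor misses $Z$, so its class annihilates $H_!(X')$.
By (C) the pairing is nondegenerate on $H_!$, which gives the direct sum.

By Poincar\'e duality on $Z$, the space $H_!^\perp$ is the kernel of the restriction to $Z$. This
kernel contains the Gysin images. Conversely, if $x|_Z=0$, then by (B) the class $p^*x$ is a sum of
Gysin images from boundary components of $X'$. Each of these components maps into some $X_i$, so
$x=p_!p^*x$ lies in $\sum\varphi_{i!}H^{r-2}(X_i)$.
\end{proof}

The Thom class of $X$ pulls back to that of $X'$, so $p^*$ commutes with $\res$. Any statement
about $H_!$ and the residues which is phrased in Laurent polynomials can therefore be proved on
$X'$.

\section{Dolbeault forms for residues}

Throughout this section $\pp$ is smooth and projective, and $a+b=r$ with $a,b\ge0$. We construct
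the operator $\xi$ and prove its two basic properties.

The bundle $\Omega^1_\pp(\log D)$ is trivial, with fibre $W$ spanned by the $dt_j/t_j$. Along $X$
the differential $df=\sum_{j\ge1}F_j\,dt_j/t_j$ is a section of $W\otimes\LL$, and by regularity
it has no zeros. Writing $\Omega^p_{\log}=\Omega^p_X(\log(X\cap D))$, we get the exact sequences
\begin{equation}\label{e:con}
0\to\Omega^{p-1}_{\log}\otimes\LL^{-1}\xrightarrow{\;df\wedge\;}
\textstyle\bigwedge^pW\otimes\OO_X\to\Omega^p_{\log}\to0.
\end{equation}
In particular, the equation $df\wedge\mu=\Omega_0$ defines a holomorphic generator $\mu$ of
$\Omega^r_{\log}\otimes\LL^{-1}$, and multiplication by $\mu$ identifies $\LL(-D)|_X$ with
$\Omega^r_X$.

Consider on $\pp$ the smooth vector field with values in $\LL^{-1}$ given by
$$v=\sum_{j=1}^du_j\theta_j,\qquad u_j=\frac{\overline{F_j}}{|F_0|^2+\dots+|F_d|^2}.$$
In any local trivialization of $\LL$ we have $v(f)=1+fg$ with $g$ smooth. Let $\iota$ be the
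contraction with $v$, and put
$$\xi=\db\iota+\iota\db=\sum_{j=1}^d\db u_j\wedge(\theta_j\lrcorner\;\cdot\;).$$
This operator acts on smooth forms and on smooth logarithmic forms, and takes values in forms
twisted by $\LL^{-1}$. It is an even derivation of type $(-1,1)$, it is linear over smooth
functions, and it commutes with $\iota$. On $X$ we have $\xi(df)=\db\sum u_jF_j=\db1=0$, so $\xi$
also acts on the smooth logarithmic forms of $X$. Note that $\iota\Omega_0$ restricts to $\mu$.

\begin{lem}\label{l:res}
For $A\in S_{(a+1)\beta-\beta_0}$, the Hodge component $\res(\omega_A)^{b,a}$ is the Dolbeault
class of $\frac1{a!}\tilde A\,\xi^a\mu$.
\end{lem}

\begin{proof}
Let $\phi/f^{k+1}$ be closed, where $\phi$ is a smooth $d$-form on $\pp$ with values in
$\LL^{k+1}$. Suppose that the components of $\phi$ have antiholomorphic degree at most $q$, and
let $\phi_q$ be the one of degree $q$. Locally $f\,d\phi=(k+1)\,df\wedge\phi$. So $d\phi$ also
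has antiholomorphic degree at most $q$, that is, $\db\phi_q=0$. Contracting the same identity
with $v$ gives
\begin{equation}\label{e:div}
\phi=df\wedge\iota\phi+f\chi,\qquad \chi=\tfrac1{k+1}\,\iota\,d\phi-g\phi.
\end{equation}
If $k\ge1$, it follows that
$$\frac{\phi}{f^{k+1}}+\frac1k\,d\Bigl(\frac{\iota\phi}{f^k}\Bigr)=\frac{\phi'}{f^k},\qquad
\phi'=\chi+\frac1k\,d\iota\phi.$$
The form $\iota\phi/f^k$ is defined on all of $\pp\setminus X$, so the cohomology class has not
changed. The new numerator $\phi'$ is smooth, has antiholomorphic degree at most $q+1$, and
satisfies $\phi'_{q+1}=\frac1k\db\iota\phi_q=\frac1k\xi\phi_q$.

Start from $\tilde A\,\Omega_0$, which is holomorphic because $\tilde A$ vanishes on $D$. After
$a$ steps we reach a closed form $\phi/f$ of antiholomorphic degree at most $a$, with
$\phi_a=\frac1{a!}\tilde A\,\xi^a\Omega_0$. By (\ref{e:div}) with $k=0$, its residue is the class
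of the closed form $\iota\phi|_X$. This form has holomorphic degree at least $b$. Hence the
$(b,a)$ component of its class is the Dolbeault class of
$\iota\phi_a|_X=\frac1{a!}\tilde A\,\xi^a\mu$.
\end{proof}

Since $\OO_\pp(-D)$ is the canonical bundle, (A) and Serre duality show that $\LL^k$ and
$\LL^k(-D)$ have no higher cohomology on $\pp$ for $k\ge0$, except for $H^d(\pp,\OO(-D))$. Now
use the sequence $0\to\LL^{-1}\to\OO_\pp\to\OO_X\to0$. For $k\ge1$ it gives
\begin{equation}\label{e:sec}
H^0(X,\LL^k)=S_{k\beta}/fS_{(k-1)\beta},\qquad H^0(X,\LL^k(-D))=I_k/fI_{k-1},
\end{equation}
and it shows that the only nonzero higher cohomology of these bundles on $X$ is
$H^r(X,\LL(-D))$.

\begin{lem}\label{l:kos}
Let $\NN$ be one of the bundles $\OO$, $\OO(-D)$, $\LL(-D)$ on $X$. Then
$P\mapsto[P\,\xi^a\mu]$ defines a map
$$H^0(X,\NN\LL^{a+1})\longrightarrow H^a(X,\Omega^b_{\log}\otimes\NN).$$
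It is bijective for $a=0$, and its kernel is $\FF H^0(X,\NN\LL^a)$ for $a>0$. It is surjective
unless $\NN=\OO(-D)$ and $a=r$. In that case its image is the annihilator of $F_1,\dots,F_d$ in
$H^r(X,\OO(-D))=H^0(X,\LL)^*$.
\end{lem}

\begin{proof}
We first show that $\xi$ induces, up to sign, the connecting maps of any twist of (\ref{e:con}).
Take a $\db$-closed form with values in the quotient, and any smooth lift $\phi$. Then
$\psi=\phi-df\wedge\iota\phi$ is a lift with $\iota\psi=0$. Since $\db\psi$ is divisible by $df$,
we get $\db\psi=df\wedge\iota\db\psi=df\wedge\xi\psi$, as required.

So, up to sign, our map is the isomorphism
$\mu:H^0(\NN\LL^{a+1})\to H^0(\Omega^r_{\log}\otimes\NN\LL^a)$ followed by $a$ connecting maps.
For $0\le q<a$ and $p=r-q$, these sit in the exact sequences
\begin{multline*}
\textstyle\bigwedge^pW\otimes H^q(\NN\LL^{a-q})\to H^q(\Omega^p_{\log}\otimes\NN\LL^{a-q})\\
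\xrightarrow{\;\xi\;}H^{q+1}(\Omega^{p-1}_{\log}\otimes\NN\LL^{a-q-1})
\to\textstyle\bigwedge^pW\otimes H^{q+1}(\NN\LL^{a-q}).
\end{multline*}
The first term vanishes for $q>0$. For $q=0$ its image is $\FF H^0(\NN\LL^a)\,\mu$, because the
basis $\theta_j\lrcorner\,\Omega_0$ of $\bigwedge^rW$ restricts to the forms $F_j\mu$. The last
term vanishes unless $\NN=\OO(-D)$ and $q+1=a=r$. In that case the last arrow is
$(F_1,\dots,F_d):H^r(\OO(-D))\to H^r(\LL(-D))^d$, and Serre duality identifies its kernel with the
stated annihilator.
\end{proof}

\section{The residue summand and its cup product}

We return to an arbitrary complete simplicial $\pp$, still with $a+b=r$, and compute $H_!$ with
its pairing. By (\ref{e:r1}) and the last paragraph of Section 1, we may assume in each proof of
this section that $\pp$ is smooth and projective.

\begin{pr}\label{p:iso}
The map $A\mapsto\res(\omega_A)^{b,a}$ induces an isomorphism
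$R_1(f)_{(a+1)\beta-\beta_0}\cong H_!^{b,a}$.
\end{pr}

\begin{proof}
The inclusions of sheaves give maps
$$H^a(X,\Omega^b_{\log}(-D))\xrightarrow{\;\Phi\;}H^{b,a}(X)\xrightarrow{\;\Psi\;}
H^a(X,\Omega^b_{\log}).$$
By (B) and Proposition \ref{p:split}, $\ker\Psi=(H_!^\perp)^{b,a}$, so $\Psi$ is injective on
$H_!^{b,a}$. The map $\Phi$ is the Serre transpose of the map $\Psi$ in bidegree $(a,b)$, so its
image is $H_!^{b,a}$. By Lemma \ref{l:res},
$a!\res(\omega_A)^{b,a}=\Phi[\tilde A\,\xi^a\mu]$ lies in $H_!^{b,a}$.

It follows that this class is zero exactly when its image under $\Psi$ is zero. For $a>0$, Lemma
\ref{l:kos} with $\NN=\OO$ and (\ref{e:sec}) turn this into the condition
$\tilde A\in\FF S_{a\beta}$. For $a=0$ they give $\tilde A\in\CC f$, which is the same condition
by (\ref{e:vert}). By (\ref{e:r1}), our map is well defined and injective on $R_1(f)$.

For $a<r$ it is surjective by Lemma \ref{l:kos} with $\NN=\OO(-D)$. For $a=r$, the map $\Phi$
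restricts a linear form on $H^0(X,\LL)=S_\beta/\CC f$ to $I_1$. By (\ref{e:vert}), every linear form
on $I_1$ extends to one on $S_\beta$ that kills $F_0,\dots,F_d$. So the same lemma gives
surjectivity here too.
\end{proof}

The constant in the cup product is fixed by the Hessian
$$\hess=\det\begin{pmatrix}f&F_k\\ F_j&\theta_j\theta_kf\end{pmatrix}_{1\le j,k\le d}
=\det\Bigl(\sum_m c_mt^m\,(1,m)^{T}(1,m)\Bigr).$$
By the Cauchy--Binet formula, each of its exponents is a sum of $d+1$ affinely independent points
of $\Delta$. Hence $\hess\in I_{d+1}$. Let $\vol(\Delta)$ be the Euclidean volume, and put
$\varepsilon=(-1)^{1+d(d-1)/2}$.

\begin{lem}\label{l:hess}
For each $P\in I_{d+1}$ there is a unique $c(P)\in\CC$ such that $P-c(P)\hess\in\FF I_d$, and
$$\int_XP\,\mu\wedge\xi^r\mu=\varepsilon\,(2\pi\sqrt{-1})^r\,d!\vol(\Delta)\,c(P).$$
Moreover, $R_1(f)_{(d+1)\beta-\beta_0}=0$.
\end{lem}

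\begin{proof}
Apply Lemma \ref{l:kos} with $\NN=\LL(-D)\cong\Omega^r_X$ and $a=r$. It shows that the integral is
an isomorphism $I_{d+1}/\FF I_d\cong H^r(X,\Omega^r_X)\cong\CC$; here $X$ is connected because
$H^1(\pp,\LL^{-1})=0$. So for the first assertion it suffices to evaluate the integral at
$P=\hess$. On $X$, the form
$$\kappa=\db\partial\log\sum_{j=1}^d|F_j|^2=\sum_j\db u_j\wedge dF_j
=\sum_{j,k}(\theta_j\theta_kf)\;\xi\Bigl(\frac{dt_j}{t_j}\Bigr)\wedge\frac{dt_k}{t_k}$$
represents $2\pi\sqrt{-1}\,c_1(\LL)$, so $\int_X\kappa^r=(2\pi\sqrt{-1})^r\,d!\vol(\Delta)$. We
claim that $\hess\cdot\,\mu\wedge\xi^r\mu=\varepsilon\kappa^r$.

Fix $z\in Z$. Replace the $\theta_j$ by constant linear combinations
$\vartheta_0,\dots,\vartheta_r$, with determinant one, such that $\vartheta_0f(z)=1$ and
$\vartheta_kf(z)=0$ for $k>0$. Let $\alpha_0,\dots,\alpha_r$ be the dual forms, and let
$h=(\vartheta_j\vartheta_kf(z))_{1\le j,k\le r}$. At $z$ we have $\alpha_0=df$, and therefore
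$$\hess=-\det h,\qquad \mu=\alpha_1\wedge\dots\wedge\alpha_r,\qquad
\xi^r\mu=r!\;\xi\alpha_1\wedge\dots\wedge\xi\alpha_r,$$
$$\kappa^r=\Bigl(\sum_{j,k\ge1}h_{jk}\,\xi\alpha_j\wedge\alpha_k\Bigr)^r
=r!\,\det h\;\,\xi\alpha_1\wedge\alpha_1\wedge\dots\wedge\xi\alpha_r\wedge\alpha_r.$$
Moving the $\alpha_k$ to the front takes $1+\dots+r=d(d-1)/2$ transpositions. This proves the
claim.

Finally, expanding $\hess$ along its first row gives $\hess\in\FF S_{d\beta}$. Thus
$I_{d+1}\subset\FF S_{d\beta}$, and the last assertion follows from (\ref{e:r1}).
\end{proof}

\begin{defn}\label{d:eta}
For $Q\in S_{(d+1)\beta-2\beta_0}$ put
$$\eta(Q)=(2\pi\sqrt{-1})^{d-1}\,d!\vol(\Delta)\;c\bigl((x_1\cdots x_n)^2Q\bigr).$$
If $x_1\cdots x_nQ\in J_0(f)$, then $(x_1\cdots x_n)^2Q\in\FF I_d$. So $\eta$ is a linear form on
$R_1(f)_{(d+1)\beta-2\beta_0}$.
\end{defn}

\begin{thm}\label{t:any}
Let $X$ be a regular semiample hypersurface in a complete simplicial toric variety of dimension
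$d\ge2$, and let $a+b=d-1$. The residue map gives a decomposition
$$H^{b,a}(X)\cong R_1(f)_{(a+1)\beta-\beta_0}\oplus\sum_i\varphi_{i!}H^{b-1,a-1}(X_i),$$
in which the first summand is orthogonal to all Gysin images from the $X_i$. For
$A\in R_1(f)_{(a+1)\beta-\beta_0}$ and $B\in R_1(f)_{(b+1)\beta-\beta_0}$,
$$\int_X\res(\omega_A)^{b,a}\cup\res(\omega_B)^{a,b}=\frac{(-1)^a\varepsilon}{a!\,b!}\,\eta(AB).$$
\end{thm}

\begin{proof}
The decomposition follows from Propositions \ref{p:split} and \ref{p:iso}. By Lemma \ref{l:res},
the integral equals $\frac1{a!\,b!}\int_X\tilde A\tilde B\,\xi^a\mu\wedge\xi^b\mu$. If $a>0$, the
form $\xi^{a-1}\mu\wedge\xi^b\mu$ has holomorphic degree $r+1$, so it is zero. Applying the
derivation $\xi$ gives $\xi^a\mu\wedge\xi^b\mu=-\xi^{a-1}\mu\wedge\xi^{b+1}\mu$. By induction,
$$\xi^a\mu\wedge\xi^b\mu=(-1)^a\,\mu\wedge\xi^r\mu,$$
and Lemma \ref{l:hess} with $P=\tilde A\tilde B$ completes the proof.
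\end{proof}

\begin{rem}\label{r:norm}
In \cite{m1}, $\eta(Q)$ is defined as the integral over $\pp$ of a \v{C}ech class. To compare the
definitions, choose a basis $G_0,\dots,G_d$ of the span of the $F_j$ among the
$x_i\,\partial f/\partial x_i$, and let $\delta$ be the determinant of the change of basis. On the
cover $\{G_k\ne0\}$, that class is $\delta P\,\Omega_0/(G_0\cdots G_d)$ with
$P=(x_1\cdots x_n)^2Q$. This expression is a coboundary for $P\in\FF I_d$. For $P=\hess$ its
numerator is
$$\sum_k(-1)^kG_k\,dG_0\wedge\dots\wedge\widehat{dG_k}\wedge\dots\wedge dG_d.$$
It is then the pull-back of the standard generator of $H^d(\mathbb{P}^d,\Omega^d)$ under the map
$(G_0:\dots:G_d)$, whose degree is $d!\vol(\Delta)$. In the conventions of \cite{c} and \cite{m1}
this generator has integral $(-2\pi\sqrt{-1})^d$.

Only $d=2$ and $d=4$ occur below. In both cases our coefficient
$(-1)^a\varepsilon/(a!\,b!)$ equals the constant $c_{ab}$ of \cite{m1}, and the form $\eta$ of
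\cite{m1} is $2\pi\sqrt{-1}$ times ours. The factor appears because \cite{m1} identifies the Gysin
map of $X\subset\pp$ with the coboundary of the Poincar\'e residue sequence, whereas our $\int_X$
is the ordinary integral. Multiplying the isomorphism of Theorem \ref{t:main} by a square root of
$2\pi\sqrt{-1}$ gives the formulas of \cite[Theorem 5.9]{m1} literally. For odd $d$ our sign
alternates with $a$, while that of $c_{ab}$ does not.
\end{rem}

\section{The middle cohomology of threefolds}

Now let $d=4$. It remains to compute the groups $H^1(X_i)$ and the products of their Gysin images.

The fan $\Sigma$ refines the normal fan $\Sigma_X$ of $\Delta$. Let $\pi:\pp\to\pp_{\Sigma_X}$ be
the resulting map. Then $X=\pi^{-1}(Y)$, where $Y$ is the ample hypersurface defined by $f$. A
cone $\sigma\in\Sigma_X$ corresponds to a face $\Gamma$ of $\Delta$, and $Y$ meets the orbit
closure $V(\sigma)$ in the regular hypersurface defined by $f_\sigma=f_\Gamma$. If
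$\dim\sigma\ge3$, this intersection is finite. If $\dim\sigma=2$, it is a smooth curve $C_\sigma$
in the simplicial toric surface $V(\sigma)$. We write $\beta^\sigma$, $\beta_0^\sigma$ and
$\eta_\sigma$ for the analogues of $\beta$, $\beta_0$ and $\eta$ on this surface.

For $\sigma\in\Sigma_X(2)$, let $E(\sigma)$ be the set of $i$ such that $e_i$ lies in the relative
interior of $\sigma$, and let $n(\sigma)=|E(\sigma)|$. For $i\in E(\sigma)$, the map $\pi$ induces
$\pi_i:X_i\to C_\sigma$. If $\gamma\in\Sigma(2)$ lies in $\sigma$, then $\pi$ identifies the
orbits of $\gamma$ and $\sigma$. So $X\cap V(\gamma)\to C_\sigma$ is a birational morphism of smooth
complete curves, hence an isomorphism. Taking $\gamma\supset\rho_i$, we see that $\pi_i$ has a section.

\begin{lem}\label{l:h1}
If $i\in E(\sigma)$, then $\pi_i^*:H^1(C_\sigma)\to H^1(X_i)$ is an isomorphism. If $i$ lies in no
$E(\sigma)$, then $H^1(X_i)=0$.
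\end{lem}

\begin{proof}
The polytope of $\LL|_{D_i}$ is the face $\Gamma$ of $\Delta$ on which $e_i$ is minimal. It has
dimension $2$ exactly when $i$ lies in some $E(\sigma)$. By (A), the sequence
$0\to\LL^{-1}|_{D_i}\to\OO_{D_i}\to\OO_{X_i}\to0$ gives
$H^1(X_i,\OO)\cong H^2(D_i,\LL^{-1})$. By (A) and (D), the dimension of $H^1(X_i)$ is therefore
$2l^*(\Gamma)$ if $\dim\Gamma=2$, and zero otherwise. In the first case the same calculation on
$V(\sigma)$ gives $\dim H^1(C_\sigma)=2l^*(\Gamma)$, and $\pi_i^*$ is injective because $\pi_i$ has
a section.
\end{proof}

For $i\in E(\sigma)$, let $\sigma'$ and $\sigma''$ be the two cones of $\Sigma(2)$ that lie in
$\sigma$ and contain $\rho_i$. Put
$$q_{ii}=-\frac{\mult(\sigma'+\sigma'')}{\mult(\sigma')\mult(\sigma'')},\qquad
q_{ik}=\frac1{\mult(\rho_i+\rho_k)}\quad\text{if }\rho_i+\rho_k\in\{\sigma',\sigma''\},$$
and $q_{ik}=0$ for all other $k$. Here the multiplicity of a two-dimensional cone is the absolute
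value of the determinant of its primitive generators, taken in the lattice of its plane.

\begin{lem}\label{l:q}
Let $i\in E(\sigma)$, $j\in E(\tau)$, $y\in H^1(C_\sigma)$ and $y'\in H^1(C_\tau)$. Then
$$\int_X\varphi_{i!}\pi_i^*y\cup\varphi_{j!}\pi_j^*y'=
\begin{cases}q_{ij}\int_{C_\sigma}y\cup y'&\text{if }\sigma=\tau,\\ 0&\text{if }\sigma\ne\tau.\end{cases}$$
The matrix $(q_{ij})_{i,j\in E(\sigma)}$ is invertible.
\end{lem}

\begin{proof}
The divisor $X_i$ has a class in $H^2(X,X\setminus X_i)$. Let $X_i\cdot X_k$ be the product of two
such classes, viewed in $H^4(X,X\setminus(X_i\cap X_k))\cong H_2(X_i\cap X_k)$. The map
$\varphi_{i!}$ extends a class to a neighborhood of $X_i$ and multiplies it by the class of $X_i$.
So the integral is the value of $y\cup y'$ on
$$\pi_*(X_i\cdot X_j)\in H_2(C_\sigma\cap C_\tau).$$
For $\sigma\ne\tau$ this group is zero, since $C_\sigma\cap C_\tau$ is finite.

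We now show that $\pi_*(X_i\cdot X_k)=q_{ik}[C_\sigma]$ in $H_2(C_\sigma)$ for every $k$. Let
$k\ne i$. Then $X_i\cap X_k$ is empty unless $\gamma=\rho_i+\rho_k$ is a cone of $\Sigma$. In that
case $X$ is, near a general point of $X\cap V(\gamma)$, the product of a disc and the affine toric
surface of $\gamma$. By \cite[\S5.1]{f} we get $X_i\cdot X_k=[X\cap V(\gamma)]/\mult(\gamma)$. If
$\gamma\subset\sigma$, this curve maps isomorphically onto $C_\sigma$. Otherwise the smallest cone
of $\Sigma_X$ containing $\gamma$ has dimension at least $3$, and the curve has finite image. This
settles the case $k\ne i$.

The divisor of $t^m$ on $X$ is $\sum_k\langle m,e_k\rangle X_k$. So
$\sum_k\langle m,e_k\rangle\,\pi_*(X_i\cdot X_k)=0$ for all $m\in M$. Hence
$\pi_*(X_i\cdot X_i)=q[C_\sigma]$, where
\begin{equation}\label{e:rel}
\frac{e'}{\mult(\sigma')}+q\,e_i+\frac{e''}{\mult(\sigma'')}=0
\end{equation}
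and $e'$, $e''$ are the other generators of $\sigma'$, $\sigma''$. Taking the determinant with $e'$
gives $q=q_{ii}$.

Finally, number the generators in $\sigma$ consecutively as $e_0,\dots,e_{s+1}$. The equations
$\sum_{k=0}^{s+1}q_{ik}z_k=0$ for $1\le i\le s$ form a three-term recurrence, whose solution space
has dimension $2$. By (\ref{e:rel}), the solutions are the sequences $z_k=\langle m,e_k\rangle$ with
$m\in M\otimes\CC$. A vector in the kernel of our matrix is a solution with $z_0=z_{s+1}=0$. It
vanishes because $e_0$ and $e_{s+1}$ span the plane of $\sigma$.
\end{proof}

We can now state and prove Mavlyutov's theorem. For $i\in E(\sigma)$, let $L_a^{\sigma,i}$ be a
copy of $R_1(f_\sigma)_{a\beta^\sigma-\beta_0^\sigma}$.

\begin{thm}\label{t:main}
Let $X$ be a regular semiample hypersurface, defined by $f\in S_\beta$, in a complete simplicial
toric variety of dimension $4$. For $0\le a\le3$ there is an isomorphism
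$$H^{3-a,a}(X)\cong R_1(f)_{(a+1)\beta-\beta_0}\oplus\bigoplus_{\sigma\in\Sigma_X(2)}
\bigl(R_1(f_\sigma)_{a\beta^\sigma-\beta_0^\sigma}\bigr)^{n(\sigma)},$$
under which $A\in R_1(f)_{(a+1)\beta-\beta_0}$ corresponds to $\res(\omega_A)^{3-a,a}$, and
$l\in L_a^{\sigma,i}$ corresponds to $\varphi_{i!}\pi_i^*\res(\omega_l)^{2-a,a-1}$. For $a+b=3$,
the cup product is given by
$$\int_XA\cup B=\frac{(-1)^{a+1}}{a!\,b!}\,\eta(AB),\qquad
\int_Xl\cup l'=(-1)^{a-1}q_{ij}\,\eta_\sigma(l\,l'),$$
where $B\in R_1(f)_{(b+1)\beta-\beta_0}$ and $l'\in L_b^{\sigma,j}$. All other products of
summands vanish.
\end{thm}

\begin{proof}
By Proposition \ref{p:split} and Lemma \ref{l:h1}, the maps $\varphi_{i!}\pi_i^*$ give a surjection
$$\bigoplus_{\sigma\in\Sigma_X(2)}\ \bigoplus_{i\in E(\sigma)}H^1(C_\sigma)\longrightarrow H_!^\perp$$
of type $(1,1)$. By Lemma \ref{l:q}, the cup product pulls back to the direct sum of the tensor
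products of the matrices $(q_{ij})$ with the intersection forms of the curves. This form is
nondegenerate, so the surjection is an isomorphism.

Now apply Theorem \ref{t:any} to $X$, where $\varepsilon=-1$, and to each $C_\sigma$, where
$\varepsilon=1$ and there are no Gysin images. For the curves it gives
$H^{2-a,a-1}(C_\sigma)\cong L_a^{\sigma,i}$ for $a=1,2$, with pairing
$(-1)^{a-1}\eta_\sigma(l\,l')$. The space $L_0^{\sigma,i}$ is zero because no monomial has degree
$-\beta_0^\sigma$, and $L_3^{\sigma,i}$ is zero by Lemma \ref{l:hess}. This proves the
decomposition and both formulas. The remaining products vanish by Hodge type, by the orthogonality
of $H_!$ and $H_!^\perp$, or by Lemma~\ref{l:q}.
\end{proof}

\end{document}
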